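\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Fourier uniformity of Sidon sets]{A Short Proof that Extremal Sidon Sets are Fourier Uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortega and Prendiville showed that a Sidon subset of an interval is Fourier uniform if its size is close to the maximum. We prove the stronger of their two estimates from scratch, using one variance computation and the pigeon-hole principle. The same argument removes a logarithm from their bound for progressions and improves the exponent in Pandey's extension to higher dimensions.
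\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A set $S$ in an abelian group is \emph{Sidon} if the differences $s-s'$, taken over ordered pairs of distinct elements of $S$, are all different. Equivalently, $|(S+b)\cap(S+b')|\leq 1$ whenever $b\neq b'$. By a theorem of Erd\H{o}s and Tur\'an \cite{ET}, Sidon subsets of $[N]:=\{1,\dots,N\}$ satisfy
\begin{equation}\label{eq:ET}
|S|\leq N^{1/2}+O(N^{1/4}),
\end{equation}
and a construction of Singer \cite{Singer} shows that the main term is correct. Sidon sets of size $(1+o(1))N^{1/2}$ are called \emph{extremal}. Ortega and Prendiville \cite{OP} discovered that such a set has nearly the same Fourier transform as the constant function on $[N]$ of equal mass. Our purpose is to give a simpler proof of this.

\begin{definition}[Fourier transform]
Write $\T:=\R/\Z$ and $e(\beta):=e^{2\pi i\beta}$. The Fourier transform of a finitely supported $f:\Z^d\to\C$ is
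\[
\hat f(\alpha):=\sum_x f(x)e(\alpha\cdot x)\qquad(\alpha\in\T^d).
\]
\end{definition}

\begin{theorem}[Fourier uniformity]\label{thm:main}
Every Sidon set $S\subset[N]$ satisfies
\begin{align}
\Bigl\|\hat 1_S-\tfrac{|S|}{N}\hat 1_{[N]}\Bigr\|_\infty
&\leq 2\bigl(N-|S|^2+14N^{3/4}\bigr)^{1/2}+16N^{1/4}\label{eq:explicit}\\
&\ll N^{1/2}\Bigl(\Bigl|\tfrac{|S|}{N^{1/2}}-1\Bigr|+N^{-1/4}\Bigr)^{1/2}.\label{eq:main}
\end{align}
\end{theorem}

\begin{remark}
The estimate \eqref{eq:main} is \cite[Theorem 6.3]{OP}. It implies the main theorem of that paper, \cite[Theorem 1.2]{OP}, which has $N^{-1/6}$ in place of $N^{-1/4}$. The applications given there, to Bohr sets and to partition regularity, follow as before.
\end{remark}

The proof in \cite{OP} applies van der Corput's inequality to $f:=1_S-\frac{|S|}{N}1_{[N]}$ and estimates four correlations against a Fej\'er kernel. For this it needs a lemma showing that $S-S$ contains most small integers. It also needs a bound for the number of elements of $S$ near the ends of $[N]$. Using \eqref{eq:ET} for that bound leads to $N^{-1/6}$, while $N^{-1/4}$ is reached through an equidistribution theorem of Cilleruelo \cite{CilGaps}. The recent proof of Pandey \cite{Pandey} follows the first of these routes.

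We need none of these ingredients. Since translates of $S$ barely overlap, the average of $f$ over \emph{any} large set $B$ of short shifts is small in $\ell^1$. Averaging multiplies $\hat f(\alpha)$ by the mean of $e(\alpha b)$ over $B$. So it is enough to choose shifts whose phases lie in the same third of the circle.

Equidistribution of extremal Sidon sets was first proved for intervals, by Erd\H{o}s and Freud \cite{EF}, and for residue classes, by Lindstr\"om \cite{Lind}; see \cite{CilGaps,Kol,Vos} for quantitative forms. The proof of \cite[Theorem 3.1]{OP} treats all progressions at once, at the cost of a factor $\log N$. Our argument avoids this loss.

\begin{theorem}[Equidistribution in progressions]\label{thm:prog}
If $S\subset[N]$ is Sidon and $P\subset[N]$ is an arithmetic progression, then
\[
\Bigl||S\cap P|-\tfrac{|S||P|}{N}\Bigr|\ll N^{1/2}\Bigl(\Bigl|\tfrac{|S|}{N^{1/2}}-1\Bigr|+N^{-1/4}\Bigr)^{1/2}.
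\]
\end{theorem}

The argument also works in every dimension. The following was obtained in \cite[Theorem 1.3]{Pandey} with the exponent $d/(4d+2)$ in place of $d/(2d+2)$.

\begin{theorem}[Fourier uniformity in higher dimensions]\label{thm:dim}
Every Sidon set $S\subset[N]^d$ satisfies
\[
\Bigl\|\hat 1_S-\tfrac{|S|}{N^d}\hat 1_{[N]^d}\Bigr\|_\infty\ll_d N^{d/2}\Bigl(\Bigl|\tfrac{|S|}{N^{d/2}}-1\Bigr|+N^{-d/(2d+2)}\Bigr)^{1/2}.
\]
\end{theorem}

The whole proof of Theorem \ref{thm:main} is in \S\ref{sec:fourier}. The later sections concern only these two extensions.

\subsection*{Acknowledgements}
The variance computation \eqref{eq:variance} is classical. When $B$ is an interval it is the argument of Erd\H{o}s and Tur\'an \cite{ET}. Ruzsa \cite{Ruzsa} used the same second moment for arbitrary $B$ to bound $|S+B|$ from below, and Cilleruelo \cite{CilGaps,CilDim} used the variance to study how $S$ is distributed. Averaging over shifts on which a character is nearly constant is familiar from the dense model construction of Green \cite{Green}. Prendiville \cite{Pren} applied that construction to Sidon sets, bounding the $\ell^2$ norm of the average. What we add is the observation that these ideas together prove Theorem \ref{thm:main}, once the main term of the second moment is kept exactly.

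\subsection*{Notation}
We write $\E_{b\in B}$ for $|B|^{-1}\sum_{b\in B}$. Norms of functions on $\Z^d$ are taken with counting measure, and $\|\cdot\|_\infty$ is the supremum norm on $\T^d$. For a finite non-empty set $B$ we put
\[
f_B(x):=\E_{b\in B}f(x-b).
\]
Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq CY$, where $C$ is absolute unless a subscript indicates otherwise.

\section{Fourier uniformity}\label{sec:fourier}

Fix a Sidon set $S\subset[N]$ and put $f:=1_S-\frac{|S|}{N}1_{[N]}$. Let $H$ be a positive integer and write $M:=N+H$.

\begin{lemma}[Averaging over arbitrary shifts]\label{lem:shift}
For every non-empty $B\subset[H]$,
\[
\|f_B\|_1\leq\Bigl(M-|S|^2+\frac{M|S|}{|B|}\Bigr)^{1/2}+\frac{2|S|H}{M}.
\]
\end{lemma}

\begin{proof}
The functions $g:=\E_{b\in B}1_{S+b}$ and $u:=\frac{|S|}{M}1_{[M]}$ are supported on $[M]$, and each has sum $|S|$. Distinct translates of $S$ share at most one point, so expanding the square gives
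\begin{equation}\label{eq:variance}
\|g-u\|_2^2=\E_{b,b'\in B}\bigl|(S+b)\cap(S+b')\bigr|-\frac{|S|^2}{M}\leq\frac{|S|}{|B|}+1-\frac{|S|^2}{M}.
\end{equation}
By Cauchy--Schwarz $\|g-u\|_1\leq M^{1/2}\|g-u\|_2$, which is at most the first term of the claimed bound. For each $b\in B$ we have $[N]+b\subset[M]$, and hence
\[
\Bigl\|u-\tfrac{|S|}{N}1_{[N]+b}\Bigr\|_1=N\Bigl(\frac{|S|}{N}-\frac{|S|}{M}\Bigr)+(M-N)\frac{|S|}{M}=\frac{2|S|H}{M}.
\]
Now apply the triangle inequality to $f_B=(g-u)+\E_{b\in B}\bigl(u-\frac{|S|}{N}1_{[N]+b}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\alpha\in\T$ and cut the unit circle into three equal arcs. One of them contains $e(\alpha b)$ for all $b$ in some set $B\subset[H]$ with $|B|\geq H/3$. Each point of this arc is within an angle $\pi/3$ of its midpoint, so
\begin{equation}\label{eq:phase}
|\E_{b\in B}e(\alpha b)|\geq\cos(\pi/3)=\tfrac12.
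\end{equation}
Since $\widehat{f_B}(\alpha)=\hat f(\alpha)\,\E_{b\in B}e(\alpha b)$, Lemma \ref{lem:shift} yields
\begin{equation}\label{eq:anyH}
|\hat f(\alpha)|\leq2\|f_B\|_1\leq2\Bigl(N-|S|^2+H+\frac{3M|S|}{H}\Bigr)^{1/2}+\frac{4|S|H}{M}.
\end{equation}

Take $H:=\lceil N^{3/4}\rceil$, so that $H\leq2N^{3/4}$ and $M\leq2N$. The $\binom{|S|}{2}$ positive differences of $S$ are distinct and less than $N$, so $|S|\leq2N^{1/2}$. Substituting these bounds into \eqref{eq:anyH} gives \eqref{eq:explicit}. Then \eqref{eq:main} follows because $N-|S|^2\leq2N^{1/2}\bigl||S|-N^{1/2}\bigr|$.
\end{proof}

\begin{remark}
The quantity under the square root in \eqref{eq:explicit} is at least $M\|g-u\|_2^2$, so it is non-negative. Thus \eqref{eq:ET} is a by-product of the proof. No count of $S$ near the ends of $[N]$ is needed, because $1_S$ is only ever correlated with the constant $u$, whose support contains every translate $S+b$.
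\end{remark}

\section{Equidistribution in progressions}

Keep the notation of \S\ref{sec:fourier}, with $H=\lceil N^{3/4}\rceil$, and let $\Phi$ denote the right-hand side of \eqref{eq:main}. The estimates just made show that $H|S|/N\ll\Phi$ and that
\begin{equation}\label{eq:l1}
\|f_B\|_1\ll\Phi\qquad\text{whenever }B\subset[H]\text{ and }|B|\geq H/3.
\end{equation}
An $\ell^1$ bound survives restriction to an interval, and this lets us handle incomplete sums.

\begin{lemma}\label{lem:incomplete}
For every interval $I\subset[N]$ and every $\alpha\in\T$,
\[
\sum_{x\in I}f(x)e(\alpha x)\ll\Phi.
\]
\end{lemma}

\begin{proof}
Choose $B\subset[H]$ with $|B|\geq H/3$ satisfying \eqref{eq:phase}. If $W$ is an interval of $H$ integers then $|W+B|\leq2H$, so
\[
|S\cap W|\leq\sum_{x\in W+B}\E_{b\in B}1_S(x-b)\leq\|f_B\|_1+\frac{2H|S|}{N}\ll\Phi.
\]
Consequently $\sum_{x\in W}|f(x)|\leq|S\cap W|+H|S|/N\ll\Phi$.

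For $b\in B$, the symmetric difference of $I$ and $I-b$ is covered by two such intervals $W$. Therefore
\[
e(\alpha b)\sum_{x\in I}f(x)e(\alpha x)=\sum_{x\in I}f(x-b)e(\alpha x)+O(\Phi).
\]
Averaging over $b\in B$ and using \eqref{eq:phase} and \eqref{eq:l1}, we obtain
\[
\frac12\Bigl|\sum_{x\in I}f(x)e(\alpha x)\Bigr|\leq\|f_B\|_1+O(\Phi)\ll\Phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prog}]
Write $P=I\cap(q\Z+a)$, where $I\subset[N]$ is an interval and $q\geq1$. Detecting the congruence with additive characters gives
\[
|S\cap P|-\tfrac{|S||P|}{N}=\sum_{x\in P}f(x)=\E_{r\in[q]}\,e(-ra/q)\sum_{x\in I}f(x)e(rx/q).
\]
This is $O(\Phi)$ by Lemma \ref{lem:incomplete}.
\end{proof}

\section{Fourier uniformity in higher dimensions}

Only the sizes of the sets change when intervals are replaced by cubes.

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $1\leq H\leq N$ be an integer, and put
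\[
f:=1_S-\tfrac{|S|}{N^d}1_{[N]^d},\qquad M:=(N+H)^d,\qquad u:=\tfrac{|S|}{M}1_{[N+H]^d}.
\]
Given $\alpha\in\T^d$, the three arcs provide $B\subset[H]^d$ with $|B|\geq H^d/3$ and $|\E_{b\in B}e(\alpha\cdot b)|\geq\frac12$. The computation \eqref{eq:variance} holds as written, and for each $b\in B$ we have
\[
\Bigl\|u-\tfrac{|S|}{N^d}1_{[N]^d+b}\Bigr\|_1=\frac{2|S|(M-N^d)}{M}.
\]
As in \eqref{eq:anyH}, it follows that
\[
|\hat f(\alpha)|\leq2\Bigl(M-|S|^2+\frac{3M|S|}{H^d}\Bigr)^{1/2}+\frac{4|S|(M-N^d)}{M}.
\]
Counting differences gives $|S|(|S|-1)\leq(2N)^d$, so $|S|\ll_dN^{d/2}$. Also $M-N^d\ll_dHN^{d-1}$. Hence
\[
|\hat f(\alpha)|^2\ll_dN^d\Bigl(\Bigl|\tfrac{|S|}{N^{d/2}}-1\Bigr|+\frac HN+\frac{N^{d/2}}{H^d}\Bigr).
\]
With $H:=\lceil N^{(d+2)/(2d+2)}\rceil$, the last two terms in the bracket are both $O(N^{-d/(2d+2)})$.
\end{proof}

\end{document}
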